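\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\graph}{graph}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\gota}{\mathfrak a}
\newcommand{\gotb}{\mathfrak b}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional powers via Gaussian means]{Fractional powers and the
Dirichlet-to-Neumann operator via Gaussian means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caffarelli and Silvestre realized $(-\Delta)^s$, $0<s<1$, as a
Dirichlet-to-Neumann operator. Arendt, ter Elst and Warma proved a precise
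version for operators given by a coercive form: the Dirichlet and Neumann
problems are well posed in the energy space, the Dirichlet-to-Neumann
operator is an isomorphism of interpolation spaces, and its part in the pivot
space is a multiple of the fractional power. We give a short proof of this
theorem. Averaging a solution against a Gaussian turns the extension equation
into a first order equation. One integration of that equation yields
uniqueness, the fractional power with its domain, and the constant.
\end{abstract}

\maketitle

\section{Introduction}

Caffarelli and Silvestre \cite{CS07} showed that $(-\Delta)^s$, $0<s<1$, is
a multiple of the Dirichlet-to-Neumann operator of a degenerate elliptic
equation on a half-space. A probabilistic form of this fact goes back to
\cite{MO69}. Stinga and Torrea \cite{ST10} and Gal\'e, Miana and Stinga
\cite{GMS13} replaced $-\Delta$ by abstract operators, for which they solved
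the equation by a Poisson formula. Arendt, ter Elst and Warma \cite{AEW}
obtained a complete theory in the energy space for operators defined by a
form. Uniqueness of bounded solutions in Banach spaces was proved later by
Meichsner and Seifert \cite{MS20}, using Bessel functions and the sectorial
functional calculus, and by Hauer and Lee \cite{HL21}, using accretivity; see
also \cite{BS23}.

Our aim is a short proof of the main theorem of \cite{AEW}, which we now
describe. Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple and
$\cE$ a continuous, coercive sesquilinear form on $V$, not necessarily
symmetric. Let $\cA\in\cL(V,V')$ be the corresponding operator and $A$ its
part in $H$. Solutions of
\[
u''(t)+\frac{1-2s}{t}\,u'(t)=\cA u(t),\qquad t\in(0,\infty),
\]
with $\int_0^\infty(\|u\|_V^2+\|u'\|_H^2)\,t^{1-2s}\,dt<\infty$ are called
$s$-harmonic. The theorem says that one may prescribe either
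$x=u(0)\in[H,V]_s$ or $y=-\lim_{t\downarrow0}t^{1-2s}u'(t)\in[H,V']_s$, that
each determines $u$, and that $\cD_s\colon x\mapsto y$ is an isomorphism
between these complex interpolation spaces (Theorem~\ref{t:wp}). Moreover,
the part of $\cD_s$ in $H$ is $c_sA^s$, where
$c_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$ (Theorem~\ref{t:main}).

The proof in \cite{AEW} has two substantial parts. Uniqueness rests on an
integration by parts formula for two vector-valued functions, and hence on a
density theorem in weighted Sobolev spaces. To identify the operator, one
checks that the Poisson formula gives a solution of finite energy if
$x\in D(A^2)$, shows that the Dirichlet-to-Neumann operator is $m$-sectorial,
and concludes by a core and a maximality argument. We replace both parts by
one observation. If $u$ is $s$-harmonic, then its Gaussian mean
\[
F(r)=\int_0^\infty r^{s-1}e^{-t^2/4r}\,u(t)\,t^{1-2s}\,dt
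\quad\text{satisfies}\quad F'(r)=\cA F(r)-r^{s-1}y .
\]
For $y\in H$ we multiply by $e^{-rA}$ and integrate. This gives
$c_sx=A^{-s}y$ directly, and it gives $u=0$ if $y=0$. No solution has to be
exhibited, all test functions in this step are scalar, and neither Bessel
functions nor the holomorphy of the semigroup enter. Besides the
Lax--Milgram Lemma and the uniqueness of Laplace transforms, the proof quotes
only the standard descriptions of $A^{-s}$ and of interpolation spaces
between Hilbert spaces.

The setting, the form $\gotb$ below and the Lax--Milgram construction of
solutions are taken from \cite{AEW}. The Gaussian is the kernel of the
Poisson formula in \cite{ST10}; we integrate it in $t$ against the solution,
whereas there it is integrated in $r$ against the semigroup. Relating
elliptic and parabolic problems by a Laplace transform is a classical idea,
see Bragg and Dettman \cite{BD69}. The equation for $F$ can also be viewed as
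an averaged It\^o formula for a reflected Bessel process, a tool applied to
extension problems by Assing and Herman \cite{AH19}. We have not seen the
equation for $F$ used to prove the present theorem.

Section~\ref{s:model} shows the computation for the square root of a bounded
operator. Section~\ref{s:sob} treats traces and Gaussian means,
Section~\ref{s:dn} the two boundary value problems, and Section~\ref{s:frac}
the fractional power. These three sections contain the whole proof. In
Section~\ref{s:nc} we add that the same computation gives the non-coercive
version \cite[Theorem~6.2]{AEW}. We do not revisit the supplementary results
of \cite{AEW} on $W^{2,2}$-regularity and on $H$-elliptic forms.

\section{A model case: the square root of a bounded operator}\label{s:model}

Hilbert spaces are complex throughout. If $-A$ generates a $C_0$-semigroup on
$H$ with $\|e^{-rA}\|\le e^{-\delta r}$ for some $\delta>0$, then for $0<s<1$
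the operator
\begin{equation}\label{e:power}
A^{-s}=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e^{-rA}\,dr
\end{equation}
(a strong integral) is bounded and injective, and $A^s$ is its inverse; see
\cite[Section~3.8]{ABHN}.

\begin{proposition}
Let $A\in\cL(H)$ be coercive and let $u\in W^{2,2}((0,\infty);H)$ satisfy
$u''=Au$. Then $-u'(0)=A^{1/2}u(0)$.
\end{proposition}

\begin{proof}
Put $y=-u'(0)$ and $F(r)=\int_0^\infty r^{-1/2}e^{-t^2/4r}u(t)\,dt$. Then $F$
is bounded and $F(0+)=\sqrt\pi\,u(0)$. The kernel solves the heat equation,
so two integrations by parts give $F'(r)=AF(r)-r^{-1/2}y$. Hence
$\frac{d}{dr}\,e^{-rA}F(r)=-r^{-1/2}e^{-rA}y$. Integration over $(0,\infty)$
gives $\sqrt\pi\,u(0)=\Gamma(\frac12)A^{-1/2}y$.
\end{proof}

This argument survives when $A$ is unbounded and $s$ is arbitrary. Only the
Gaussian has to be adapted to the weight.

\section{Sobolev spaces and Gaussian means}\label{s:sob}

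Let $Y$ be a Hilbert space which is continuously and densely embedded in a
Hilbert space $X$, and let $0<\theta<1$. There is a positive, boundedly
invertible, selfadjoint operator $\Lambda$ in $X$ with $D(\Lambda)=Y$ and
$\|\Lambda z\|_X=\|z\|_Y$. The complex interpolation space $[X,Y]_\theta$ is
$D(\Lambda^\theta)$, and $\|\Lambda^\theta z\|_X$ is an equivalent norm on it
\cite[Section~1.18.10]{Tri}.

We denote by $W_\theta(X,Y)$ the Hilbert space of all
$u\in L^1_{\rm loc}((0,\infty);Y)$ which have a weak derivative
$u'\in L^1_{\rm loc}((0,\infty);X)$ and satisfy
\[
\|u\|_{W_\theta(X,Y)}^2
=\int_0^\infty\big(\|u(t)\|_Y^2+\|u'(t)\|_X^2\big)\,t^{2\theta-1}\,dt<\infty .
\]
We always choose the representative which is locally absolutely continuous in
$X$. The next lemma is one half of the trace theorem of Lions (see
\cite[Proposition~1.2.10]{Lu95}). We include a proof; the surjectivity of the
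trace will not be needed. The letter $C$ denotes varying constants.

\begin{lemma}\label{l:trace}
If $u\in W_\theta(X,Y)$, then $u(0)=\lim_{t\downarrow0}u(t)$ exists in $X$ and
\begin{equation}\label{e:growth}
\|u(t)-u(0)\|_X\le C\,t^{1-\theta}
\Big(\int_0^\infty\|u'(\tau)\|_X^2\,\tau^{2\theta-1}\,d\tau\Big)^{1/2},
\qquad t>0 .
\end{equation}
The map $u\mapsto u(0)$ is continuous from $W_\theta(X,Y)$ into
$[X,Y]_{1-\theta}$.
\end{lemma}

\begin{proof}
For the first two claims apply the Cauchy--Schwarz inequality to
$\int_0^t\|u'\|_X$. Now let $z\in D(\Lambda^{1-\theta})$ and
$h(t)=e^{-t\Lambda}\Lambda^{1-\theta}z$. The spectral theorem gives
$\int_0^\infty\|h(t)\|_X^2\,t^{1-2\theta}\,dt
=\|z\|_X^2\int_0^\infty e^{-2t}t^{1-2\theta}\,dt$.
Since $\langle u,h\rangle_X'=\langle u'-\Lambda u,h\rangle_X$ and $h$ decays
exponentially,
\[
|\langle u(0),\Lambda^{1-\theta}z\rangle_X|
=\Big|\int_0^\infty\langle u'-\Lambda u,h\rangle_X\,dt\Big|
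\le C\,\|u\|_{W_\theta(X,Y)}\|z\|_X .
\]
As $\Lambda^{1-\theta}$ is selfadjoint, this proves the last claim.
\end{proof}

From now on $s\in(0,1)$ is fixed, $V$ is a Hilbert space continuously and
densely embedded in $H$, and $V'$ is its antidual. We write
\[
dm=t^{1-2s}\,dt,\qquad W=W_{1-s}(H,V),\qquad E=[H,V]_s ,
\]
and $L^2_m$ for the $L^2$-space of the measure $m$ on $(0,\infty)$. The
antidual of $E$ is $E'=[H,V']_s=[V',H]_{1-s}$ \cite[Section~1.11.3]{Tri}.
Thus $V\subset E\subset H\subset E'\subset V'$. All dualities extend the
inner product of $H$ and are written $\langle\cdot,\cdot\rangle$.

For $r>0$ let $g_r(t)=r^{s-1}e^{-t^2/4r}$, and let $g_r'$ be its derivative
in $t$. Then
\begin{equation}\label{e:heat}
(t^{1-2s}g_r')'=\Big(\frac{s-1}{r}+\frac{t^2}{4r^2}\Big)t^{1-2s}g_r
=t^{1-2s}\,\partial_rg_r .
\end{equation}
The substitution $\sigma=t^2/4r$ shows that the total mass
\[
\kappa=\int_0^\infty g_r\,dm=2^{1-2s}\,\Gamma(1-s)
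\]
does not depend on $r$. The {\bf Gaussian mean} of a continuous function
$u\colon[0,\infty)\to H$ of polynomial growth is
\[
F(r)=\int_0^\infty g_r\,u\,dm,\qquad r>0 .
\]
By \eqref{e:growth} it is defined for every $u\in W$.

\begin{lemma}\label{l:mean}
Let $F$ be the Gaussian mean of $u$.
\begin{itemize}
\item[(a)] If $F=0$, then $u=0$.
\item[(b)] If $u\in W$, then $F\in C^1((0,\infty);V)$ and, for all $r>0$,
\begin{equation}\label{e:mean}
F'(r)=-\int_0^\infty g_r'\,u'\,dm,\qquad
\|F(r)-\kappa\,u(0)\|_H\le C\,r^{s/2}\,\|u'\|_{L^2_m(H)} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a). The vector $2r^{1-s}F(r)$ is the Laplace transform of
$\sigma\mapsto\sigma^{-s}u(\sqrt\sigma)$ at the point $1/4r$, and the Laplace
transform is injective \cite[Theorem~1.7.3]{ABHN}.

(b). The map $r\mapsto g_r$ is $C^1$ with values in $L^2_m$, and
$u\in L^2_m(V)$. So $F\in C^1((0,\infty);V)$, and
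$F'(r)=\int_0^\infty(t^{1-2s}g_r')'\,u\,dt$ by \eqref{e:heat}. We integrate by
parts in $H$. By \eqref{e:growth} the boundary term
$t^{1-2s}g_r'u=-\frac1{2r}t^{2-2s}g_ru$ vanishes at $0$ and at $\infty$, which
gives the formula for $F'$. The estimate follows from \eqref{e:growth} with
$\theta=1-s$, because $\int_0^\infty t^sg_r\,dm=Cr^{s/2}$.
\end{proof}

\section{The Dirichlet and Neumann problems}\label{s:dn}

Let $\cE\colon V\times V\to\mathbb C$ be a continuous sesquilinear form with
$\RRe\cE(e,e)\ge\mu\|e\|_V^2$ for all $e\in V$, where $0<\mu\le1$. Define
$\cA\in\cL(V,V')$ by $\langle\cA e,f\rangle=\cE(e,f)$, and let $A$ be the
restriction of $\cA$ to $D(A)=\{e\in V:\cA e\in H\}$. Then $-A$ generates a
$C_0$-semigroup on $H$ with $\|e^{-rA}\|\le e^{-\delta r}$ for some
$\delta>0$.

\begin{definition}
A function $u\in W$ is {\bf $s$-harmonic} if
$(t^{1-2s}u')'=t^{1-2s}\cA u$ in the sense of weak derivatives with values in
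$V'$.
\end{definition}

If $u$ is $s$-harmonic, then $w=t^{1-2s}u'$ satisfies
\[
\int_0^\infty\big(\|w\|_H^2+\|w'\|_{V'}^2\big)\,t^{2s-1}\,dt
=\int_0^\infty\big(\|u'\|_H^2+\|\cA u\|_{V'}^2\big)\,dm\le C\|u\|_W^2 .
\]
Thus $w\in W_s(V',H)$, so our definition agrees with
\cite[Definition~4.1]{AEW}. By Lemma~\ref{l:trace} the {\bf $s$-normal
derivative} $\partial_\nu u=-\lim_{t\downarrow0}t^{1-2s}u'(t)$ exists in $V'$,
belongs to $E'$, and satisfies
\begin{equation}\label{e:normal}
\|\partial_\nu u\|_{E'}\le C\|u\|_W .
\end{equation}
Let $\varphi\in C^1([0,\infty))$ be a scalar function with
$\varphi,\varphi'\in L^2_m$. Then $\varphi w$ and $(\varphi w)'$ are integrable
on $(0,\infty)$ with values in $V'$, so $\varphi w$ tends to $0$ at infinity.
Integrating $(\varphi w)'$ we obtain
\begin{equation}\label{e:green}
\int_0^\infty\big(\varphi'\,u'+\varphi\,\cA u\big)\,dm
=\varphi(0)\,\partial_\nu u\quad\text{in }V' .
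\end{equation}
The choice $\varphi=g_r$ is the heart of the proof.

\begin{proposition}\label{p:key}
Let $u$ be $s$-harmonic with $y=\partial_\nu u\in H$. Then its Gaussian mean
is
\begin{equation}\label{e:key}
F(\rho)=\int_0^\infty(\rho+r)^{s-1}e^{-rA}y\,dr,\qquad\rho>0 .
\end{equation}
In particular, $u=0$ if $y=0$.
\end{proposition}

\begin{proof}
By \eqref{e:mean} and \eqref{e:green} with $\varphi=g_r$,
\[
\cA F(r)-F'(r)=r^{s-1}y .
\]
Since $F'(r)$ and $y$ are in $H$, it follows that $F(r)\in D(A)$. Therefore
\[
\frac{d}{dr}\,e^{-rA}F(\rho+r)=-(\rho+r)^{s-1}e^{-rA}y,\qquad r>0 .
\]
By \eqref{e:mean} the function $F$ grows at most like $r^{s/2}$, so
$e^{-rA}F(\rho+r)\to0$ as $r\to\infty$. Integration over $(0,\infty)$ gives
\eqref{e:key}. The last claim follows from Lemma~\ref{l:mean}(a).
\end{proof}

For existence we use the continuous form
\[
\gotb(u,v)=\int_0^\infty\big(\langle u'(t),v'(t)\rangle
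+\cE(u(t),v(t))\big)\,dm
\]
on $W$, which satisfies $\RRe\gotb(u,u)\ge\mu\|u\|_W^2$.

\begin{theorem}\label{t:wp}
The following assertions hold.
\begin{itemize}
\item[(a)] {\rm(Neumann problem)} For every $y\in[H,V']_s$ there is exactly
one $s$-harmonic function $u$ with $\partial_\nu u=y$.
\item[(b)] {\rm(Dirichlet problem)} For every $x\in[H,V]_s$ there is exactly
one $s$-harmonic function $u$ with $u(0)=x$.
\item[(c)] The {\bf Dirichlet-to-Neumann operator}
$\cD_s\colon u(0)\mapsto\partial_\nu u$ is an isomorphism from $[H,V]_s$ onto
$[H,V']_s$.
\end{itemize}
In {\rm(a)} and {\rm(b)} the solution $u\in W$ depends continuously on the
datum.
\end{theorem}

\begin{proof}
(a). Uniqueness is contained in Proposition~\ref{p:key}. By
Lemma~\ref{l:trace} and the Lax--Milgram Lemma there is an $S\in\cL(E',W)$
such that
\[
\gotb(Sy,v)=\langle y,v(0)\rangle\qquad(y\in E',\ v\in W).
\]
Put $u=Sy$ and choose $v(t)=\varphi(t)e$ with $e\in V$ and a real
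$\varphi\in C_c^\infty([0,\infty))$. Since $e$ is arbitrary,
\[
\int_0^\infty\big(\varphi'\,u'+\varphi\,\cA u\big)\,dm=\varphi(0)\,y .
\]
Taking $\varphi\in C_c^\infty((0,\infty))$ shows that $u$ is $s$-harmonic.
Taking $\varphi(0)=1$ and comparing with \eqref{e:green} shows that
$\partial_\nu u=y$.

(b) and (c). Define $N\in\cL(E',E)$ by $Ny=(Sy)(0)$. By \eqref{e:normal},
\[
\RRe\langle y,Ny\rangle=\RRe\gotb(Sy,Sy)\ge\mu\|Sy\|_W^2
\ge\mu C^{-2}\|y\|_{E'}^2 .
\]
The Lax--Milgram Lemma, applied to the form
$(y,z)\mapsto\overline{\langle z,Ny\rangle}$ on $E'$, shows that $N$ is an
isomorphism of $E'$ onto $E$. By (a) every $s$-harmonic function is of the
form $Sy$. Hence $SN^{-1}x$ is the only one with value $x$ at $0$, and
$\cD_s=N^{-1}$.
\end{proof}

\section{The fractional power}\label{s:frac}

We keep the assumptions of Section~\ref{s:dn}. Let $D_s$ be the part of
$\cD_s$ in $H$, that is, its restriction to $\{x\in[H,V]_s:\cD_sx\in H\}$.
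Note that $c_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)=\kappa/\Gamma(s)$. The following
is \cite[Theorem~5.1]{AEW}.

\begin{theorem}\label{t:main}
The operators $D_s$ and $c_sA^s$ are equal, including their domains.
\end{theorem}

\begin{proof}
Let $y\in H$ and let $u$ be $s$-harmonic with $\partial_\nu u=y$, so that
$u(0)=\cD_s^{-1}y$. Let $\rho\downarrow0$ in \eqref{e:key}. The left-hand side
tends to $\kappa\,u(0)$ by \eqref{e:mean}. The right-hand side tends to
$\Gamma(s)A^{-s}y$ by \eqref{e:power} and dominated convergence. Hence
\[
\graph(D_s)=\{(\cD_s^{-1}y,y):y\in H\}
=\{(c_s^{-1}A^{-s}y,y):y\in H\}=\graph(c_sA^s).\qedhere
\]
\end{proof}

The Poisson formula of \cite{ST10,GMS13}, which is an ingredient of the proof
in \cite{AEW}, is now a consequence.

\begin{corollary}
If $u$ is $s$-harmonic and $x=u(0)\in D(A^s)$, then
\[
u(t)=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e^{-t^2/4r}\,e^{-rA}A^sx\,dr,
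\qquad t\ge0 .
\]
\end{corollary}

\begin{proof}
The right-hand side is bounded and continuous in $t$, and equals
$\kappa^{-1}\int_0^\infty g_r(t)e^{-rA}y\,dr$ with
$y=c_sA^sx=\partial_\nu u$. Since
$g_\rho g_r=(\rho+r)^{s-1}g_{\rho r/(\rho+r)}$, one has
$\int_0^\infty g_\rho g_r\,dm=\kappa(\rho+r)^{s-1}$. By Fubini's theorem and
\eqref{e:key} both sides have the same Gaussian mean. Now apply
Lemma~\ref{l:mean}(a).
\end{proof}

\section{Forms which are not coercive}\label{s:nc}

In this section the continuous form $\cE$ on $V$ is only assumed to be
{\bf sectorial with vertex $0$}: the numbers $\cE(e,e)$ lie in a closed sector
about $[0,\infty)$ with vertex $0$ and half-angle less than $\pi/2$. Such a
form need not be closable. The operators in the statement are defined, as in
\cite{AEW}, by the following construction \cite[Theorem~3.2]{AE12}.

Let $\gota$ be a sectorial form with vertex $0$ on a vector space $D$, and let
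$j\colon D\to H$ be linear with dense range. Consider the pairs
$(x,y)\in H\times H$ for which there are $u_n\in D$ with
\[
j(u_n)\to x,\qquad\sup_n\RRe\gota(u_n,u_n)<\infty,\qquad
\gota(u_n,v)\to\langle y,j(v)\rangle\ \text{ for all }v\in D .
\]
These pairs form the graph of an $m$-sectorial operator with vertex $0$, the
{\bf operator associated with $(\gota,j)$}. The sequence can always be chosen
such that $\RRe\gota(u_n-u_k,u_n-u_k)\to0$ as $n,k\to\infty$.

Let $A$ be the operator associated with $\cE$ and the inclusion of $V$ in $H$,
and put $A_\varepsilon=A+\varepsilon I$ for $\varepsilon>0$. We recall that
$I+c_sA^s$ is injective, that $D(A_\varepsilon^s)=D(A^s)$, that $e^{-rA}$ maps
$H$ into $D(A^s)$ for $r>0$, and that
\begin{equation}\label{e:std}
\|A_\varepsilon^sz-A^sz\|_H\le C\varepsilon^s\|z\|_H\quad(z\in D(A^s)),\qquad
\|A^se^{-rA}\|\le Cr^{-s};
\end{equation}
see \cite[Sections~3.1 and~3.4]{Haa} and \cite[Section~5.1]{MSA}. The form
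$\gotb$ on $W$, defined as before, is sectorial with vertex $0$.

\begin{theorem}
The operator $B$ associated with $\gotb$ and the trace $u\mapsto u(0)$ is
$c_sA^s$.
\end{theorem}

\begin{proof}
Let $(x,y)\in\graph(B)$ and choose $u_n\in W$ as above. Then $(u_n')$ is a
Cauchy sequence in $L^2_m(H)$. Let $F_n$ be the Gaussian mean of $u_n$. By
\eqref{e:mean}, applied to $u_n-u_k$, both $F_n$ and $F_n'$ converge in $H$,
locally uniformly on $(0,\infty)$. The limit $F$ of $F_n$ is of class $C^1$
and satisfies $\|F(r)-\kappa x\|_H\le Cr^{s/2}$.

Since $e\mapsto(\RRe\cE(e,e))^{1/2}$ is a continuous seminorm on $V$,
\[
\RRe\cE(F_n(r),F_n(r))\le\|g_r\|_{L^2_m}^2\RRe\gotb(u_n,u_n),
\]
which is bounded in $n$. Moreover, for all $e\in V$,
\[
\cE(F_n(r),e)=\gotb(u_n,g_re)+\langle F_n'(r),e\rangle
\longrightarrow\langle r^{s-1}y+F'(r),e\rangle .
\]
Thus $F(r)\in D(A)$ and, once more, $AF(r)-F'(r)=r^{s-1}y$.

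Integrating the derivative of $e^{-rA_\varepsilon}F(r)$ over $(0,\infty)$ and
using \eqref{e:power} for $A_\varepsilon$, we get
\[
\kappa x=\Gamma(s)A_\varepsilon^{-s}y+z_\varepsilon,\qquad
z_\varepsilon=\varepsilon\int_0^\infty e^{-\varepsilon r}e^{-rA}F(r)\,dr .
\]
As $A_\varepsilon^s$ is closed, \eqref{e:std} shows that
$z_\varepsilon\in D(A_\varepsilon^s)$ and
\[
\|A_\varepsilon^sz_\varepsilon\|_H\le C\varepsilon\int_0^\infty
e^{-\varepsilon r}(r^{-s}+\varepsilon^s)(1+r^{s/2})\,dr
\le C(\varepsilon^s+\varepsilon^{s/2}).
\]
Hence $x\in D(A^s)$ and
$\kappa A^sx=\lim_{\varepsilon\downarrow0}\kappa A_\varepsilon^sx=\Gamma(s)y$.
This proves $B\subset c_sA^s$. Equality follows because $I+B$ is surjective
and $I+c_sA^s$ is injective.
\end{proof}

\end{document}
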